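\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\trho}{\tilde\rho}
\newcommand{\GeV}{\,\textrm{GeV}}
\newcommand{\TeV}{\,\textrm{TeV}}
\newcommand{\FO}{\textrm{FO}}
\newcommand{\B}{\mathcal B}

\begin{document}

\begin{center}
{\Large\sc Dark Brane Dark Matter up to the Electroweak Scale}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Koutroulis, Meg\'ias, Pokorski and Quir\'os found that a Dirac fermion on the dark brane of a three-brane warped model, annihilating into radions, is viable dark matter for $0.15\GeV\lesssim m_\chi\lesssim2\GeV$. We show that the same model yields a thermal relic for $1\GeV\lesssim m_\chi\lesssim80\GeV$, with the Standard Model brane still at a few TeV. The extension rests on two results. First, for stiff brane potentials and any backreaction, the static scalar exchange between the two branes is a constant $1/\Lambda^4$ that does not depend on the dark side of the geometry. The direct detection cross-section is therefore independent of the radion mass $m_r$. The radion couples to the Standard Model with strength $fm_r^2/\Lambda^4$, where $f$ is its decay constant, and not with the strength used so far in these models. Second, we obtain the amplitude for $\chi\bar\chi\to rr$ with the whole tower of Kaluza-Klein gravitons summed in closed form. At low energy the cross-section is 22 times smaller than the published one. Masses below about $0.4\GeV$ are no longer reached by standard freeze-out. The condition on the dark brane scale set by the pulsar timing signal can be met up to $m_\chi\simeq3\GeV$, and the condition on the reheating temperature up to about $10\GeV$.
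\end{abstract}

\section{Introduction}

A warped extra dimension relates the Planck and TeV scales through the redshift between two branes~\cite{RS}. A third brane, further in the infrared, provides one more scale and a place for a sector that communicates with the Standard Model (SM) only through five-dimensional (5D) gravity. If that scale is near a GeV, the associated confinement transition may be the source of the gravitational waves seen by pulsar timing arrays (PTA)~\cite{MNQ}.

Koutroulis, Meg\'ias, Pokorski and Quir\'os~\cite{KMPQ} placed a Dirac fermion $\chi$ on this dark brane and obtained the dark matter (DM) abundance from the $p$-wave process $\chi\bar\chi\to rr$, where $r$ is the light radion. They considered dark brane scales up to $100\GeV$ and found the correct abundance for $m_\chi\lesssim10\GeV$. Their nuclear cross-section grows as $1/m_r^4$, so that direct detection, together with $m_r<m_\chi$, reduced this to $m_\chi\lesssim2\GeV$.

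In this paper we keep their field content and their range of dark brane scales, and derive the radion interactions from the 5D action with all three branes present. Our results are the following.
\begin{itemize}
\item The scalar perturbations form a self-adjoint problem whose static Green function is known for any backreaction. It gives a DM-nucleon cross-section independent of $m_r$, Eq.~(\ref{eq:sigmaN}), and a two-sided bound on the radion coupling to the SM, Eq.~(\ref{eq:bound}).
\item The annihilation cross-section, Eq.~(\ref{eq:sv}), includes the radion mass, the radion self-coupling and all the Kaluza-Klein (KK) gravitons. We locate the origin of its disagreement with Ref.~\cite{KMPQ}.
\item The relic abundance, thermal contact with the SM and the direct and indirect bounds are compatible for $1\GeV\lesssim m_\chi\lesssim80\GeV$. The upper edge is forty times the previous one, and is set by the chosen range of brane parameters rather than by experiment.
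\item The lowest part of the earlier window is lost, because a light radion is much longer lived than was thought.
\end{itemize}

Several earlier works are close to ours. Agashe, Du, Hong and Sundrum~\cite{Agashe} found, by power counting in a collider model, that a light radion couples to an intermediate brane with roughly the fourth power of the ratio of brane scales. That scaling is theirs; we add its coefficient, its validity at any backreaction and its consequences for DM. Lee, Nakai and Suzuki~\cite{LNS} derived the junction conditions of the stabilized three-brane system and evaluated the couplings for sample parameters. We use their conditions as a check. Our perturbation variable is the 5D version~\cite{KMP,KN} of the curvature perturbation of inflation~\cite{Maldacena}. On the DM side, Ferrante et al.~\cite{Ferrante} obtained forbidden scalar DM at $0.1$--$10\GeV$ in a two-brane description. Donini et al.~\cite{Donini1,Donini2} studied scalar DM with three branes, including KK gravitons in the final state and SM brane scales up to a PeV. These DM studies use the same quadratic radion coupling as Ref.~\cite{KMPQ}. Graviton sums for two-brane DM models were studied in Refs.~\cite{deGiorgi,Chivukula}.

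Sec.~\ref{sec:setup} derives the gravitational couplings and Sec.~\ref{sec:relic} the relic abundance. Secs.~\ref{sec:direct} and~\ref{sec:acc} treat direct detection and accelerators. The mass window is established in Sec.~\ref{sec:indirect}, and Sec.~\ref{sec:summary} lists what remains open. All numbers are evaluations of the analytic formulas in the text.

\section{The setup}
\label{sec:setup}

We take 5D gravity with Planck scale $M_5$ on $S^1/\mathbb Z_2$, coupled to a stabilizing scalar $\phi$~\cite{GW} with bulk potential $V(\phi)$. The Planck, TeV and dark branes $\B_0,\B_T,\B_1$ lie at $0<y_T<y_1$. The SM, with a minimally coupled Higgs, lives on $\B_T$ and $\chi$ lives on $\B_1$. Away from the branes the background $ds^2=a^2\eta_{\mu\nu}dx^\mu dx^\nu-dy^2$, with $a=e^{-A(y)}$, obeys
\be
3M_5^3A''=\phi'^2,\qquad 6M_5^3A'^2=\tfrac12\phi'^2-V .
\label{eq:bg}
\ee
The potential may differ on the two sides of $\B_T$. We assume that $A'>0$, that $\phi'\neq0$, that $\B_T$ has positive tension, and that the brane potentials are stiff, so that $\phi=v_b$ on $\B_b$. The backreaction is measured by $\epsilon(y)=A''/A'^2>0$, and we write $\epsilon_1=\epsilon(y_1)$.

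When $\epsilon$ is small, $A'\simeq k$ for $y>y_T$. We then define $z=1/(ka)$ and, in the notation of Ref.~\cite{KMPQ},
\be
\rho_b=ka_b=1/z_b,\qquad \trho_b=a_b\sqrt{M_5^3/k},\qquad f=\sqrt6\,\trho_1 .
\ee
We adopt the parameter range of that reference,
\be
m_r<m_\chi\le\rho_1,\qquad 0.1\le\rho_1/\trho_1\le1,\qquad \trho_1\lesssim100\GeV .
\label{eq:range}
\ee

\subsection{The graviton sector}

For small backreaction and $\rho_1\ll\rho_T$, the KK gravitons have masses $m_n=x_n\rho_1$, with $J_1(x_n)=0$. Their profiles are proportional to $t^2J_2(x_nt)$, with $t=z/z_1$, and they couple to matter on $\B_1$ with strength $1/\trho_1$~\cite{DHR}.

We also need their coupling to two radions. In the bulk the radion can be written as
\be
ds^2=a^2e^{-2F}(\eta_{\mu\nu}+h_{\mu\nu})dx^\mu dx^\nu-(1+2F)^2dy^2,\qquad F\propto z^2r(x),
\label{eq:newton}
\ee
where $h_{\mu\nu}$ is transverse and traceless. The extrinsic curvature terms of the action contain nothing linear in $h$, because $h$ is traceless. The 4D curvature term gives the radion kinetic term, with $\eta^{\mu\nu}\to\eta^{\mu\nu}-h^{\mu\nu}$ and with density $a^2F^2dy\propto t\,dt$. Mode $n$ therefore couples to the radion stress tensor with strength $b_n/\trho_1$, where
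\be
b_n=\int_0^12t\,dt\,\frac{t^2J_2(x_nt)}{J_2(x_n)}=\frac{2J_3(x_n)}{x_nJ_2(x_n)}=\frac8{x_n^2}.
\ee
Exchange of the tower between $\chi$ and the radion gives
\be
\mathcal L_{\rm eff}=\mathcal G(s)\left(T_\chi^{\mu\nu}T^r_{\mu\nu}-\tfrac13T_\chi T_r\right),\qquad
\mathcal G(s)=\frac1{\trho_1^2}\sum_n\frac{b_n}{m_n^2-s}.
\ee
The logarithmic derivative of $J_1(w)=\frac w2\prod_n(1-w^2/x_n^2)$ gives $\sum_n(x_n^2-w^2)^{-1}=J_2(w)/(2wJ_1(w))$. In particular $\sum_nx_n^{-2}=1/8$. Partial fractions and the recurrence $J_1+J_3=4J_2/w$ then yield
\be
\mathcal G(s)=\frac{6}{f^2s}\,\frac{J_3(w)}{J_1(w)},\qquad w=\frac{\sqrt s}{\rho_1}.
\label{eq:G}
\ee

\subsection{The radion sector}
\label{sec:radion}

\subsubsection*{The quadratic action}

We now allow any backreaction. We work in Euclidean signature and choose the gauge in which $\phi$ is unperturbed,
\be
ds^2=N^2dy^2+a^2e^{2\zeta}(dx^\mu+\partial^\mu B\,dy)(dx_\mu+\partial_\mu B\,dy).
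\ee
Each brane is pinned to a value of $\phi$, so in this gauge all three stay at fixed $y$. The induced metrics are $a_b^2e^{2\zeta(y_b)}\delta_{\mu\nu}$. Hence $\zeta$ is continuous, and brane matter couples only through $\zeta(y_b)T_b$, where $T_b$ is the trace of its stress tensor.

The bulk action, with the Gibbons-Hawking terms included, is $2\int_0^{y_1}dy\int d^4x\,L$, where
\be
L=3M_5^3a^2e^{2\zeta}N\left[\partial^2\zeta+(\partial\zeta)^2\right]
+a^4e^{4\zeta}\left[\frac{\frac12\phi'^2-6M_5^3X^2+3M_5^3X\partial^2B}{N}+NV\right]
\ee
and $X=\zeta'-A'-\partial B\cdot\partial\zeta$. We have dropped $(\partial^2B)^2-(\partial_\mu\partial_\nu B)^2$, which is a total derivative at quadratic order. To this order $B$ appears only in the term $3M_5^3a^4[\zeta'+A'(N-1)]\partial^2B$, so it imposes $N=1-\zeta'/A'$. Substituting this, and using Eq.~(\ref{eq:bg}) and $(a^2/A')'=-(2+\epsilon)a^2$, we find
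\be
L=\frac32M_5^3\epsilon\left[a^2(\partial\zeta)^2+a^4\zeta'^2\right]
+\partial_y\left[\frac{3M_5^3a^2}{2A'}(\partial\zeta)^2+3M_5^3A'a^4e^{4\zeta}\right].
\ee
The second term in the total derivative cancels the brane tensions, by the background junction conditions. The first leaves a kinetic term on each brane. The quadratic action is therefore
\be
S=\frac12\int d^4x\int_0^{y_1}\left[(\partial\zeta)^2\,dI+P\,\zeta'^2dy\right],
\label{eq:action}
\ee
with
\be
P=6M_5^3\epsilon a^4,\qquad dI=\Big[6M_5^3\epsilon a^2+\sum_bf_b^2\,\delta(y-y_b)\Big]dy,
\ee
\be
f_0^2=-\frac{6M_5^3a_0^2}{A'(0)},\qquad
f_T^2=6M_5^3a_T^2\left[\frac1{A'(y_T^-)}-\frac1{A'(y_T^+)}\right],\qquad
f_1^2=\frac{6M_5^3a_1^2}{A'(y_1)}.
\ee
Each delta function counts with unit weight. Positive tension on $\B_T$ means $f_T^2>0$, and for small backreaction $f_1=f$.

The total weight is $\int dI=-12M_5^3\int a^2dy=-6M_P^2$, with $M_P$ the reduced Planck mass. A constant $\zeta$ is thus the conformal mode of 4D gravity, with the correct normalization. This weight is concentrated at $\B_0$, so $\zeta(0)$ responds to sources only with strength $1/M_P^2$. We neglect such terms and set $\zeta(0)=0$. What remains is a Sturm-Liouville problem with positive weight. Its modes obey $-(P\psi_n')'dy=m_n^2\psi_n\,dI$ and $\int\psi_n^2dI=1$, and they couple to $T_b$ with strength $\psi_n(y_b)$.

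\subsubsection*{The coupling between the branes}

At zero momentum a unit source at $y'$ gives $P\zeta'=1$ for $y<y'$ and $\zeta'=0$ for $y>y'$. The static Green function is then
\be
\sum_n\frac{\psi_n(y)\psi_n(y')}{m_n^2}=G\big(\min(y,y')\big),\qquad G(y)=\int_0^y\frac{d\tilde y}{P(\tilde y)}.
\label{eq:green}
\ee
The exchange of all the scalar modes between the SM and the DM therefore gives
\be
\boxed{\ \mathcal L_{\rm eff}=\frac{T_{\rm SM}\,T_\chi}{\Lambda^4},\qquad
\frac1{\Lambda^4}\equiv\int_0^{y_T}\frac{dy}{6M_5^3\,\epsilon\,a^4}.\ }
\label{eq:portal}
\ee
Nothing beyond $\B_T$ enters $\Lambda$. In particular it does not depend on $\rho_1$ or $m_r$.

Let $\psi$ be the lowest mode, the light radion, and let $c_T=\psi(y_T)$ be its coupling to the SM. It satisfies
\be
\psi(y)=m_r^2\int G\big(\min(y,y')\big)\,\psi(y')\,dI(y').
\ee
The lowest mode has no nodes, so we can take it positive, and this equation then shows that it increases with $y$. Define
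\be
f_r=\int_{y>y_T}\psi\,dI,\qquad \frac1{m_R^2}=\int_{y\le y_T}G\,dI .
\ee
Evaluating the mode equation at $y_T$ gives $c_T=m_r^2f_r/\Lambda^4+m_r^2\int_{y\le y_T}G\psi\,dI$. The last integral lies between $0$ and $c_T/m_R^2$. For $m_r<m_R$ we conclude that
\be
\frac{f_rm_r^2}{\Lambda^4}\le c_T\le\frac{f_rm_r^2}{\Lambda^4}\,\frac1{1-m_r^2/m_R^2}.
\label{eq:bound}
\ee

For small backreaction the brane terms dominate these integrals. Then $m_R\simeq\Lambda^2/f_T$ is the mass of the heavy radion, and for $m_r^2\ll m_R^2$ we have $\psi\simeq G(y)/(fG(y_1))$ and $f_r\simeq f$. Up to relative corrections of order $\epsilon_1$ and $m_r^2/m_R^2$,
\be
\psi(y_1)=\frac1f,\qquad m_r^2f^2=\frac1{G(y_1)},\qquad c_T=\frac{fm_r^2}{\Lambda^4}.
\label{eq:cT}
\ee
Ref.~\cite{KMPQ} uses $c_T=f/(6\trho_T^2)$. The ratio of our value to theirs is $(6\trho_T^2/f_T^2)\,m_r^2/m_R^2$.

\subsubsection*{Comparison with the quadratic profile}

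The earlier coupling is the value of $F\propto z^2$, Eq.~(\ref{eq:newton}), at $z_T$. In that gauge, however, $\phi$ fluctuates, with $\phi'\delta\phi=3M_5^3(F'-2A'F)$~\cite{CGK}. A brane pinned to $\phi=v_T$ is then bent, and its induced metric is given by
\be
\zeta=-F+A'Z,\qquad Z=\frac{\delta\phi}{\phi'}=\frac{F'-2A'F}{A''}.
\ee
The bulk equation of Ref.~\cite{CGK} for a mode of mass $m$ can be written as $Z'=[2-m^2/(a^2A'')]F$. It implies
\be
P\zeta'=-6M_5^3m^2a^2F/A' .
\ee
For $F\propto z^2$ the right-hand side is constant, so $\zeta$ is $G(y)$ up to normalization and an additive constant. The $z^2$ term has cancelled against the bending.

The junction conditions of Ref.~\cite{LNS}, their Eqs.~(3.25) and (3.26), state that $Z=[F]/[A']$ on both sides of $\B_T$, where brackets denote the jump. They give $[\zeta]=0$ and $[P\zeta']=-m^2f_T^2\zeta$, which are exactly the conditions that follow from Eq.~(\ref{eq:action}). The quadratic coupling is correct if the space ends at $\B_T$, since then $Z=0$ there. In that case the 4D Planck mass is of order $\trho_T$.

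\subsubsection*{The radion potential}

For small backreaction, $\phi=\phi_st^u+\phi_ft^{4-u}$ between $\B_T$ and $\B_1$, with $0<u<1$. Define
\be
\xi=\frac{u\phi_s}{u\phi_s+(4-u)\phi_f}\in(0,1].
\ee
The superpotential background of Ref.~\cite{KMPQ} has $\xi=1$, and detuning the tension of $\B_1$ gives $\xi<1$. With $\omega=1+r/f$, the on-shell action of $\phi$ is the Goldberger-Wise potential~\cite{GW}
\be
U=2(2-u)ka_1^4\,\omega^4\left[(v_1-\phi_s\omega^{-u})^2-d^2\right],
\ee
where the constant $d^2$ measures the detuning. Imposing $U'=0$ at $\omega=1$ and differentiating, we find
\be
m_r^2=2(2-u)\xi\epsilon_1\rho_1^2,\qquad
\lambda\equiv\frac{f}{m_r^2}\frac{d^3U}{dr^3}=5-u+2(2-u)\xi,\qquad
\Delta U=\frac{(1-\xi)m_r^2f^2}{4(4-u)}.
\label{eq:pot}
\ee
Here $\Delta U=U(\omega=0)-U(\omega=1)$. Integrating $1/P$ and using Eq.~(\ref{eq:cT}) gives the same mass. For $\xi=1$ and $u\ll1$ it reduces to the value $m_r=2u\,v_1\rho_1/\sqrt{3M_5^3}$ quoted in Ref.~\cite{KMPQ}. In the examples we take $u=\xi=1/2$, so that $\lambda=6$ and $\Delta U=m_r^2f^2/28$.

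If $\phi\propto e^{u_-k_-y}$ for $y<y_T$, where the curvature is $k_-$, then
\be
\Lambda^4=4(2-u_-)\,\frac{k_-}{k}\,\frac{u_-^2v_T^2}{M_5^3}\,\trho_T^2\rho_T^2,\qquad f_T^2=6\trho_T^2\left(\frac k{k_-}-1\right).
\ee
We will use $150\GeV\le\Lambda\le1\TeV$. For $\sqrt{\trho_T\rho_T}=4\TeV$ and $k_-\sim k$, this corresponds to $u_-v_T/M_5^{3/2}$ between about $5\times10^{-4}$ and $0.02$.

\section{The relic abundance}
\label{sec:relic}

As in Ref.~\cite{KMPQ}, we assume that the confinement transition completes and leaves a plasma hotter than the freeze-out temperature $T_\FO=m_\chi/x_\FO$. The thermal contact between the radion and the SM is checked in Sec.~\ref{sec:cosmo}.

\subsection{Annihilation into SM fields}

Relative to annihilation into radions, the scalar-mediated amplitudes into SM fields carry a factor $c_Tf=f^2m_r^2/\Lambda^4$. This is below $2\times10^{-5}$ for all the parameters used below. The graviton-mediated amplitudes carry a factor of order $(\rho_1/\rho_T)^4$. We neglect both.

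\subsection{Annihilation into radions}

For vanishing backreaction, the Gauss equation on $\B_1$ says that the induced metric has zero scalar curvature. To second order in $r$ this metric can be written as $a_1^2\omega^2(\eta_{\mu\nu}+h_{\mu\nu})$, with $h$ transverse, traceless and of second order. It follows that $\Box\omega=0$. The scalar channel thus receives no correction in $s/\rho_1^2$, and the whole effect of $h$ is contained in Eq.~(\ref{eq:G}).

Adding the potential and rescaling $\chi\to\omega^{-3/2}\chi$, we obtain
\be
\mathcal L=\frac12(\partial r)^2-\frac12m_r^2r^2-\frac{\lambda m_r^2}{6f}r^3+\bar\chi(i\slashed\partial-m_\chi-y_\chi r)\chi,\qquad y_\chi=\frac{m_\chi}f,
\ee
together with the graviton exchange. This keeps all orders in $m_r/m_\chi$ and $m_\chi/\rho_1$, and neglects corrections of order $\epsilon_1$ to the couplings.

Consider $\chi(p)\bar\chi(p')\to r(\ell)r(\ell')$ in the center of mass frame, and define
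\be
q=\tfrac12(\ell-\ell')=(0,\vec\ell\,),\qquad D=\tfrac12s-m_r^2,\qquad \Delta=2\vec p\cdot\vec\ell .
\ee
The two fermion propagators have denominators $-(D\mp\Delta)$. The stress tensors have matrix elements
\be
T_\chi^{\mu\nu}=\tfrac12\bar v\gamma^{(\mu}(p-p')^{\nu)}u,\qquad
T^r_{\mu\nu}=2q_\mu q_\nu+\tfrac12\left[s\,\eta_{\mu\nu}-(p+p')_\mu(p+p')_\nu\right].
\ee
The sum of fermion, radion and graviton exchange is
\begin{align}
\mathcal M=\bar v(p')\bigg[&\frac{4y_\chi^2m_\chi D}{D^2-\Delta^2}-\frac{\lambda y_\chi^2m_r^2}{m_\chi(s-m_r^2)}+\frac23m_\chi\vec\ell^{\,2}\mathcal G
-\Delta\left(\frac{2y_\chi^2}{D^2-\Delta^2}+\mathcal G\right)\slashed q\bigg]u(p).
\end{align}

With $\vec V=\bar v\vec\gamma u$, the Dirac equation gives $\bar vu=-\vec p\cdot\vec V/m_\chi$, and $\bar v\slashed qu=-\vec\ell\cdot\vec V$. To first order in $\vec p$ the amplitude splits into total angular momentum $0$ and $2$:
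\be
f^2\mathcal M=-\mathcal A_0\,\vec p\cdot\vec V+\mathcal A_2\left[(\vec p\cdot\hat\ell)(\hat\ell\cdot\vec V)-\tfrac13\vec p\cdot\vec V\right].
\ee
In terms of $\varrho=m_r^2/m_\chi^2$ and $w=2m_\chi/\rho_1$, the coefficients are
\be
\mathcal A_0=\frac{4(5-2\varrho)}{3(2-\varrho)^2}-\frac{\lambda\varrho}{4-\varrho},\qquad
\mathcal A_2=(1-\varrho)\left[\frac4{(2-\varrho)^2}+\frac{3J_3(w)}{J_1(w)}\right].
\ee
The spin average of $V^iV^{j*}$ is $2m_\chi^2\delta^{ij}$. The angular average of $|\mathcal M|^2$ is then $2m_\chi^2\vec p^{\,2}(\mathcal A_0^2+\frac29\mathcal A_2^2)/f^4$. With $|\vec p|=m_\chi v/2$ and a factor $1/2$ for identical radions,
\be
\boxed{\ \sigma v=\frac{m_\chi^2v^2}{128\pi f^4}\,\Phi,\qquad \Phi=\sqrt{1-\varrho}\left(\mathcal A_0^2+\frac29\mathcal A_2^2\right).\ }
\label{eq:sv}
\ee

For $\varrho,w\to0$ we have $\mathcal A_0=5/3$, $\mathcal A_2=1$ and $\Phi=3$, which is the familiar result for a Yukawa coupling. At $m_\chi=\rho_1$ one has $J_3(2)/J_1(2)=0.224$, and the gravitons raise $\Phi$ from $3$ to $3.4$.

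The threshold formula of Ref.~\cite{KMPQ} corresponds to $\Phi=803/12$, and we can reproduce this number. Their cubic vertex is that of the unrescaled field, whose Lagrangian is $\frac i2\omega^3\bar\chi\gamma^\mu\overleftrightarrow{\partial_\mu}\chi-\omega^4m_\chi\bar\chi\chi$. With that vertex, fermion exchange contains an extra term $+6m_\chi\bar vu/f^2$. The contact term of the same Lagrangian is $(6-12)m_\chi\bar vu/f^2$ and cancels it. Ref.~\cite{KMPQ} uses $+m_\chi\bar vu/(2f^2)$ for the contact term instead. This shifts $\mathcal A_0$ from $5/3$ to $5/3+13/2=49/6$, and $(49/6)^2+2/9=803/12$.

The thermal average is $\langle\sigma v\rangle=\sigma_1T/m_\chi$, with $\sigma_1=3\Phi m_\chi^2/(64\pi f^4)$. The standard $p$-wave solution of the Boltzmann equation~\cite{KT}, counting both $\chi$ and $\bar\chi$, is
\be
\Omega_\chi h^2\simeq\frac{3.4\times10^{-10}\GeV^{-2}\,x_\FO^2}{\sqrt{g_*}\,\sigma_1},\qquad
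x_\FO+\frac32\ln x_\FO\simeq\ln\frac{0.76\,M_Pm_\chi\sigma_1}{\sqrt{g_*}}.
\ee
Requiring $\Omega_\chi h^2=0.12$ gives
\be
f=\sqrt6\,\trho_1\simeq22.4\GeV\left(\frac{m_\chi}{\rm GeV}\right)^{1/2}\left(\frac\Phi3\right)^{1/4}\left(\frac{g_*}{60}\right)^{1/8}\left(\frac{22}{x_\FO}\right)^{1/2}.
\label{eq:relic}
\ee
The freeze-out approximation and the neglected terms of order $\epsilon_1$ affect $\sigma_1$ at the level of tens of percent, and $f$ at about $10\%$.

Eq.~(\ref{eq:relic}) gives $\trho_1\simeq9\GeV\,(m_\chi/{\rm GeV})^{1/2}$. For $\rho_1=m_\chi$, the ratio $\rho_1/\trho_1$ runs from $0.13$ at $m_\chi=1\GeV$ to $0.97$ at $80\GeV$. The whole interval thus lies in the range~(\ref{eq:range}).

\section{Direct detection}
\label{sec:direct}

We will have $m_r\ge m_\chi/4$, so the momentum transfer in nuclear scattering is far below $m_r$ and Eq.~(\ref{eq:portal}) applies. The trace $T_{\rm SM}$ includes the gluon anomaly, and its forward matrix element in a nucleon is the full mass $m_N$, as in Ref.~\cite{Ferrante}. The spin-independent cross-section is
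\be
\sigma_N=\frac{m_N^4m_\chi^2}{\pi\Lambda^8}\,\kappa^2
\simeq9.6\times10^{-53}\,{\rm cm}^2\ \kappa^2\left(\frac{m_\chi}{\rm GeV}\right)^2\left(\frac{\rm TeV}\Lambda\right)^8,\qquad
\kappa=\frac{m_\chi}{m_\chi+m_N}.
\label{eq:sigmaN}
\ee
The $1/m_r^4$ of the propagator has been cancelled by the coupling~(\ref{eq:cT}). This removes the bound that limited the mass in Ref.~\cite{KMPQ}. Scattering on electrons is smaller by a factor $(m_e/m_N)^4/\kappa^2$.

The KK gravitons can be treated in the same way as the scalars. For them $P$ is replaced by $M_5^3a^4/2$, and the coupling is $\frac12h_{\mu\nu}T^{\mu\nu}$. For sources at rest they add $\int_0^{y_T}dy/(3M_5^3a^4)$ to $1/\Lambda^4$. This is a relative correction of $2\epsilon(y_T^-)$, which is negligible.

The strongest limit at any mass is $\sigma_N<2.2\times10^{-48}\,{\rm cm}^2$, reached by LZ at $40\GeV$~\cite{LZ}. Below $5\GeV$ the limits are weaker than $10^{-45}\,{\rm cm}^2$; see Ref.~\cite{review} for a recent review. We will use only these two numbers. For $\Lambda=1\TeV$ and $m_\chi\le80\GeV$, Eq.~(\ref{eq:sigmaN}) gives $\sigma_N\le6\times10^{-49}\,{\rm cm}^2$.

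\section{Accelerator searches}
\label{sec:acc}

The light radion couples to SM fermions and massive gauge bosons like a scalar mixed with the Higgs by an angle $\theta=246\GeV\times c_T$. It has an additional coupling to gluons. For the parameters used below, $m_r\ge0.5\GeV$ and $\theta\le2\times10^{-5}$. Meson decay and beam dump searches for Higgs-like scalars in this mass range reach $\theta\sim10^{-4}$, and supernova bounds stop at lower masses~\cite{Winkler}. Production rates are therefore more than an order of magnitude below those limits.

The remaining scalars obey a sum rule. Completeness of the modes, evaluated on the delta function at $y_T$, gives
\be
\sum_n\psi_n(y_T)^2=\frac1{f_T^2}.
\ee
Their total strength in $e^+e^-\to Z+{\rm scalar}$, relative to a SM Higgs, is thus $(246\GeV/f_T)^2$. For $f_T\ge4\TeV$ this is below $4\times10^{-3}$, while LEP is sensitive to about $10^{-2}$~\cite{LEP}.

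We also keep the heavy radion above the $B$ mesons, $m_R\ge5.6\GeV$. Since $\Lambda^2=f_Tm_R$, these two choices give our reference lower value $\Lambda=150\GeV$.

LHC searches for the heavy radion and for graviton emission constrain $f_T$, $m_R$ and $\rho_T$ separately, and we have not recast them. The DM observables depend on these parameters only through $\Lambda$.

\section{Indirect constraints}
\label{sec:indirect}

\subsection{Radion cosmology and the mass window}
\label{sec:cosmo}

We write the hadronic width of the radion as
\be
\Gamma_r=C\,c_T^2m_r^3=C\,\frac{f^2m_r^7}{\Lambda^8}.
\label{eq:width}
\ee
Just above the pion threshold, the low-energy theorem $\langle\pi\pi|T|0\rangle=s+2m_\pi^2$~\cite{DGL} fixes $C$. Above about $2\GeV$ the gluon channel~\cite{GRW}, with $n_f$ light flavors, gives a lower estimate:
\be
C_{\pi\pi}=\frac3{32\pi}\left(1+\frac{2m_\pi^2}{m_r^2}\right)^2\sqrt{1-\frac{4m_\pi^2}{m_r^2}},\qquad
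C_{gg}=\frac{\alpha_3^2\,(11-\frac23n_f)^2}{32\pi^3}.
\ee
These give $0.033$ at $0.5\GeV$, $0.007$ at $2\GeV$ and $0.0014$ at $20\GeV$. Between $0.6$ and $2\GeV$ we use $C=0.005$, which lies below both formulas. This is an estimate, but the bound on $\Lambda$ depends only on $C^{1/8}$.

With $x_r=m_r/T$, decays and inverse decays give
\be
\frac{dY_r}{dx_r}=-\frac{\Gamma_r}{Hx_r}\frac{K_1(x_r)}{K_2(x_r)}\,(Y_r-Y_r^{\rm eq}),\qquad
\frac{d\ln Y_r^{\rm eq}}{dx_r}=-\frac{K_1(x_r)}{K_2(x_r)}.
\ee
When the decay rate is large, the departure from equilibrium is therefore
\be
\delta\equiv\frac{Y_r}{Y_r^{\rm eq}}-1\simeq\frac{x_rH}{\Gamma_r},
\ee
and it decreases as the universe cools. We require $\delta\le0.1$ at $T_\FO$, which is essentially the criterion of Ref.~\cite{KMPQ}. It shifts $x_\FO$ by at most $0.1$, and $\Omega_\chi$ by about $1\%$.

For $m_r\le m_\chi/2$, radions outnumber DM particles at freeze-out by a factor of order $10^4$ or more. The source term from $\chi\bar\chi\to rr$ is then negligible, and elastic scattering on radions keeps $\chi$ at the SM temperature during freeze-out.

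We now insert Eqs.~(\ref{eq:relic}) and~(\ref{eq:width}), with $H=0.33\sqrt{g_*}\,T^2/M_P$. Both $m_\chi$ and $x_\FO$ drop out, and the condition becomes
\be
\Lambda\le\Lambda_{\max}\simeq220\GeV\left(\frac{C}{0.005}\right)^{1/8}\left(\frac{m_r}{\rm GeV}\right)^{3/4}.
\label{eq:Lmax}
\ee
We have omitted a factor $(\Phi/3)^{1/16}(60/g_*)^{1/32}$, which is within $5\%$ of one. By Eq.~(\ref{eq:sigmaN}), this is a lower bound on the nuclear cross-section,
\be
\sigma_N\gtrsim1.8\times10^{-47}\,{\rm cm}^2\ \kappa^2\,\frac{0.005}C\left(\frac{m_\chi}{\rm GeV}\right)^2\left(\frac{\rm GeV}{m_r}\right)^6 .
\label{eq:floor}
\ee

We can now give an allowed point for every mass in
\be
\boxed{\ 1\GeV\lesssim m_\chi\lesssim80\GeV .\ }
\ee
Take $\rho_1=m_\chi$, fix $f$ by Eq.~(\ref{eq:relic}), and set $\Lambda=\min(\Lambda_{\max},1\TeV)$. Choose $m_r=m_\chi/2$ up to $m_\chi=20\GeV$, and $m_r=\max(10\GeV,m_\chi/4)$ above it. The abundance and the thermal contact hold by construction, $\Lambda\gtrsim150\GeV$ throughout, and $\epsilon_1\le1/6$. It remains to check direct detection.
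\begin{itemize}
\item For $1\GeV\le m_\chi\le5\GeV$, Eq.~(\ref{eq:floor}) is saturated and gives $\sigma_N\lesssim2\times10^{-46}\,{\rm cm}^2$.
\item From $5\GeV$ until $\Lambda$ reaches $1\TeV$, at $m_\chi\simeq18\GeV$, it gives $\sigma_N\lesssim1.3\times10^{-48}\,{\rm cm}^2$.
\item For larger masses $\Lambda=1\TeV$, and $\sigma_N\le6\times10^{-49}\,{\rm cm}^2$.
\end{itemize}
All three values are below the limits of Sec.~\ref{sec:direct}. Table~\ref{tab:points} shows four further points, which lie strictly inside the bound~(\ref{eq:Lmax}).

\begin{table}[t]
\centering
\begin{tabular}{l|cccc}
 & I & II & III & IV\\ \hline
$m_\chi=\rho_1$ [GeV] & 1 & 3 & 10 & 80\\
$m_r$ [GeV] & 0.5 & 1.5 & $10/3$ & 20\\
$\Lambda$ [GeV] & 150 & 250 & 500 & 1000\\
$f_T$ [TeV] & 4 & 5 & 10 & 10\\
$g_*(T_\FO)$ & 14 & 25 & 62 & 80\\
$C$ & 0.033 & 0.005 & 0.005 & 0.0014\\ \hline
$m_R$ [GeV] & 5.6 & 12.5 & 25 & 100\\
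$\Phi$ & 2.53 & 2.53 & 2.99 & 3.16\\
$x_\FO$ & 21.3 & 21.8 & 22.1 & 24.0\\
$\trho_1$ [GeV] & 7.4 & 13.7 & 29 & 82\\
$\sigma_N$ [cm$^2$] & $1.0\times10^{-46}$ & $3.3\times10^{-47}$ & $2.1\times10^{-48}$ & $6.0\times10^{-49}$\\
$\theta$ & $2\times10^{-6}$ & $5\times10^{-6}$ & $3\times10^{-6}$ & $2\times10^{-5}$\\
$\tau_r$ [s] & $2\times10^{-6}$ & $1\times10^{-7}$ & $2\times10^{-8}$ & $9\times10^{-12}$\\
$\delta(T_\FO)$ & 0.04 & 0.02 & 0.05 & 0.001\\
$T_R$ [GeV] & 0.6 & 1.4 & 3.0 & 12\\
$\Gamma_r/H_*$ & 0.8 & 2.8 & 2.8 & 400
\end{tabular}
\caption{\it Four points with $\Omega_\chi h^2=0.12$ and $u=\xi=1/2$. The upper block contains the inputs. The last two rows are defined in Sec.~\ref{sec:pta}.}
\label{tab:points}
\end{table}

In this window the radion lifetime $\tau_r$ is at most a few microseconds, so nucleosynthesis is unaffected. Lighter radions behave differently. For $\Lambda\ge150\GeV$, Eq.~(\ref{eq:Lmax}) requires $m_r\gtrsim0.4\GeV$. Below the muon threshold the main decay is to electrons, with $\Gamma_r=c_T^2m_rm_e^2/(8\pi)$, and
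\be
\tau_r\simeq4\times10^3\,{\rm s}\left(\frac{20\GeV}f\right)^2\left(\frac{0.1\GeV}{m_r}\right)^5\left(\frac\Lambda{150\GeV}\right)^8 .
\ee
For $m_\chi\le2\GeV$ this exceeds the $10$~s allowed in Ref.~\cite{KMPQ} at every $m_r<2m_\mu$. The MeV radions of that reference, and DM masses below about $0.4\GeV$, are thus incompatible with standard freeze-out for our range of $\Lambda$.

\subsection{Bounds from the microwave background, cosmic rays and halos}

At late times the leading process is $\chi\bar\chi\to rr$, followed by radion decay. On the relic line
\be
\sigma v=\tfrac16\sigma_1v^2\lesssim7\times10^{-25}\,v^2\ {\rm cm^3/s}.
\ee
This is about $10^{-30}\,{\rm cm^3/s}$ in the Galaxy, and much less at recombination. The microwave background and cosmic ray limits collected in Ref.~\cite{KMPQ} are at $10^{-28}\,{\rm cm^3/s}$ or above.

A light mediator can defeat the $p$-wave suppression through the formation of bound states~\cite{AWZ}. These exist only if $\alpha_\chi m_\chi/m_r>1.68$, where $\alpha_\chi=y_\chi^2/4\pi$. In our window $\alpha_\chi m_\chi/m_r\lesssim0.05$, so there are none, and the Sommerfeld enhancement is small. The Born approximation then applies to self-scattering and gives
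\be
\frac{\sigma}{m_\chi}\simeq\frac{m_\chi^5}{4\pi f^4m_r^4}<10^{-7}\,{\rm cm^2/g},
\ee
which is far too small to affect halos.

\subsection{The PTA window}
\label{sec:pta}

Ref.~\cite{KMPQ} identifies the PTA window with $\rho_1\lesssim3\GeV$, following Ref.~\cite{MNQ}. In our solution this gives $1\GeV\lesssim m_\chi\lesssim3\GeV$.

The smaller coupling~(\ref{eq:cT}) adds a requirement, since a long period of radion domination would dilute the gravitational waves. For a supercooled transition, the Hubble rate and the reheating temperature are
\be
H_*=\frac{\sqrt{\Delta U/3}}{M_P},\qquad T_R=\left(\frac{30\,\Delta U}{\pi^2g_*(T_R)}\right)^{1/4},
\ee
with $\Delta U$ from Eq.~(\ref{eq:pot}). There is no such period if $\Gamma_r\gtrsim H_*$. This holds for the points in Table~\ref{tab:points}, marginally so for point I. All four also have $T_R>T_\FO$, as assumed in Sec.~\ref{sec:relic}.

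The frequency of the signal is set by $T_R$ rather than by $\rho_1$. For bubble collisions combined with black hole binaries, the NANOGrav fit~\cite{NANOGrav} gives $0.017\GeV<T_R<3.3\GeV$ at $95\%$ credibility, as quoted in Ref.~\cite{Ferrante}. Points I--III lie in this interval, so by this criterion the window reaches $m_\chi\simeq10\GeV$.

These conditions do not amount to a fit of the signal. Its amplitude depends on the nucleation rate, which is computed neither here nor, for the DM parameter points, in Ref.~\cite{KMPQ}.

\section{Summary and outlook}
\label{sec:summary}

We have rederived the interactions of dark brane DM from the three-brane action.
\begin{itemize}
\item The static scalar portal is $T_{\rm SM}T_\chi/\Lambda^4$ for any backreaction, and $\Lambda$ is fixed by the geometry between the Planck and TeV branes.
\item A light radion couples to the SM with strength $fm_r^2/\Lambda^4$. The derivation does not use the spin of the DM, so the result also applies to three-brane models with scalar DM and stiff brane potentials.
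\item The annihilation cross-section is given by Eq.~(\ref{eq:sv}), with the KK gravitons included.
\item A thermal relic exists for $1\GeV\lesssim m_\chi\lesssim80\GeV$, compared with $0.15\GeV\lesssim m_\chi\lesssim2\GeV$ before.
\end{itemize}
The window can be tested from two sides. Eq.~(\ref{eq:floor}) is a lower bound on the nuclear cross-section. At the light end the radion has a decay length of tens to hundreds of meters, which makes it a target for searches for long-lived particles.

The calculation is at tree level and assumes stiff brane potentials and a minimally coupled Higgs. Finite brane potentials and direct couplings of $\phi$ to SM fields would modify the portal. The accelerator bounds have been compared with existing Higgs-like limits rather than recast. The main open task is to compute the nucleation rate along the relic line. That would establish where the transition completes, and how much of the range below $10\GeV$ reproduces the PTA amplitude.

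\end{document}
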